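\documentclass[letterpaper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\bdry}{\partial}
\newcommand{\tree}{\mathfrak{T}}
\newcommand{\core}{\mathfrak{H}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}

\title{On the essential surfaces produced by twisted squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

An ideal point of the deformation variety of an ideally triangulated 3-manifold gives rise to two kinds of surface: the twisted squares surfaces of Yoshida~\cite{yoshida} and the spun-normal surface studied by Tillmann~\cite{tillmann}. Suppose that the ideal point corresponds to an ideal point of the character variety. Building on Tillmann's result for spun-normal surfaces, Segerman~\cite[Theorem 5.2]{segerman} proved that whenever a two-sided twisted squares surface compresses to an essential surface\footnote{For us an essential surface is non-empty, two-sided and $\pi_1$-injective, and has no sphere or boundary parallel components.}, the latter is detected by the character variety in the sense of Culler and Shalen~\cite{cs}. This leaves open whether all detected surfaces arise in this way, and whether the hypothesis on the ideal point is needed. We settle both questions, allowing the triangulation to vary.\\

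Our main result, theorem \ref{main}, makes no assumption on the ideal point. The developed cusps determine a subtree of the Bruhat--Tits tree, which we call the core. We prove that \emph{the essential surfaces obtained by compressing twisted squares surfaces are exactly those dual to the core}. The spun-normal construction gives exactly those among them whose number of boundary curves equals the lower bound imposed by the peripheral translation lengths. A converse to Segerman's theorem follows (theorem \ref{converse}). For a knot in $S^3$ it says that, up to parallel copies, a connected essential surface is produced as in his theorem if and only if it is detected by a curve containing an irreducible character. Segerman~\cite{bundles} had earlier realised all incompressible surfaces other than fibers and semi-fibers in hyperbolic punctured torus bundles.\\

We then show that the hypothesis cannot be removed. For infinitely many hyperbolic knots, beginning with $10_{152}$, there is an ideal point of a deformation variety whose surface is closed and essential as it stands, and is not detected by the character variety (theorem \ref{knots}). This answers a question of Tillmann, recorded in \cite[section 7]{segerman}. Even the weaker question, whether a closed essential surface can occur while the characters stay bounded, is listed as open in \cite{whitehead}. Casella, Katerba and Tillmann~\cite{ckt} showed by computer that the character variety of $10_{152}$ detects no closed essential surface. Our argument does not use their computation.\\

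Our triangulations are built from their dual foams. The device of removing material vertices with ``snakes'' is due to Kalelkar, Schleimer and Segerman~\cite{kss}, who use it to find a triangulation that sees a given representation. We need a relative version, which also controls the surface.

\subsection{Degenerations and their trees}

Throughout, $M$ is a compact, connected, oriented, irreducible 3-manifold whose boundary is a non-empty union of tori $\bdry_iM$, and $\pi=\pi_1M$. The {\bf cusps} are the boundary components of the universal cover $\til M$. A surface {\bf reduces} to another if the second is obtained from the first by isotopies, disk compressions, and discarding spheres and boundary parallel components.

\begin{defn}
A {\bf degeneration} $\delta=(K,v,\rho,\psi)$ consists of the function field $K$ of a smooth complex projective curve, the valuation $v$ at a point of the curve, a representation $\rho:\pi\to\PSL(K)=\SL(K)/\{\pm I\}$, and an equivariant map $\psi$ from the cusps to $\PP(K)$ whose image $\Lambda$ has at least four elements. The elements of $\Lambda$ are {\bf labels}. An ideal triangulation $\mathcal T$ {\bf carries} $\delta$ if the two ends of each edge in $\til M$ have different labels.
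\end{defn}

If $\mathcal T$ carries $\delta$, cross ratios of labels give a rational map from the curve to the deformation variety $\mathfrak D(M,\mathcal T)$, with holonomy $\rho$. We get an ideal point as soon as some cross ratio has non-zero valuation. Conversely, every ideal point of a curve in a deformation variety arises in this way: develop over the function field, and take a finite extension so that the holonomy lies in $\PSL(K)$.\\

The group $\pi$ acts without inversions on the Bruhat--Tits tree $\tree$ of $(K,v)$, and the points of $\PP(K)$ are ends of $\tree$ (see \cite{shalen}). We call $\delta$ {\bf non-trivial} if $\pi$ fixes no vertex, or equivalently if some element is hyperbolic. This is the case in which the ideal point corresponds to an ideal point of the character variety.

Two labels span a {\bf line} in $\tree$, and three span a tripod with a {\bf centre}. The centres of the triples in a set of four labels span its {\bf central segment}, which may be a single vertex. The {\bf core} $\core$ is the smallest subtree containing all centres. It is $\pi$-invariant. A {\bf direction} at a vertex $w$ is a component of $\tree\setminus\{w\}$, together with its ends.

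A two-sided surface $F$ is {\bf dual} to a $\pi$-tree if the components of $\til M\setminus\til F$ can be sent equivariantly to vertices so that the two sides of each component of $\til F$ go to adjacent vertices. This restates the definition in \cite[section 2.2]{shalen}.

\subsection{The two constructions}\label{constructions}

Let $\mathcal T$ carry $\delta$. Truncating the tetrahedra and thickening the faces and edges divides $M$ into a 0-handle for each tetrahedron, a 1-handle for each face, and a 2-handle $D_e\times I$ for each edge $e$. The boundary of a 0-handle consists of four disks attached to 1-handles, six rectangles attached to 2-handles, and four corner disks on $\bdry M$.

Suppose that the central segment of a lifted tetrahedron has length $n>0$. Two faces have their centres at one end of it, and two at the other. The 0-handle then contains $n$ parallel twisted squares, which are disks separating the first two faces from the last two. Their boundaries cross the corner disks, and run lengthwise through the four rectangles whose lines contain the segment. We match the squares in order with the edges of the segment, and the $n+1$ complementary {\bf slabs} with its vertices. If $n=0$ the 0-handle is a single slab.

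Going around $\bdry D_e$, the slabs describe a closed walk on the line of $e$. If $e$ has labels $0,\infty$, a tetrahedron with further labels $x,y$ has shape $y/x$ at $e$, and $v(y/x)$ is the signed distance between the centres of its two faces at $e$. So the $0$-edges and $\infty$-edges of the twisted squares are the forward and backward steps of the walk. Yoshida joins them in pairs by strips $\alpha\times I$, for any system of disjoint arcs $\alpha\subset D_e$ pairing forward with backward steps. He then caps off the boundary curves that are trivial in $\bdry M$. Any surface so obtained, in any triangulation carrying $\delta$, is a {\bf twisted squares surface of $\delta$}.\\

Using $n$ quadrilaterals instead gives a {\bf spun-normal surface of $\delta$}. We take it without vertex linking tori and regard it as properly embedded in $M$. Its boundary curves on each torus are coherently oriented, and their intersection number with a peripheral element is the valuation of the holonomy of that element \cite[sections 2 and 3]{dg}. Hence it has exactly $m_i$ boundary curves on $\bdry_iM$, where $m_i$ is the least positive translation length of an element of $\pi_1\bdry_iM$, or zero if there is none.

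The numbers $n$ are the {\bf coordinates} of $\delta$. We do not divide them by their greatest common divisor, and a ramified extension of $K$ multiplies them by a constant. As in \cite{dg}, we associate to an ideal point the surfaces given by all integer points on the resulting ray. We will use the following comparison.

\begin{thm}[{Segerman \cite[Theorem 4.2 and its proof]{segerman}}]\label{compare}
A twisted squares surface $T$ is obtained from the spun-normal surface $S$ with the same coordinates by isotopies, disk compressions, removals of boundary parallel tori, and boundary annulus compressions. Each move of the last kind adds two boundary curves. In particular, if $S$ and $T$ have equally many boundary curves then $S$ reduces to $T$.
\end{thm}

\section{Moves on foams}

A {\bf foam} is a special polyhedron $\Sigma$ in the interior of $M$ whose complementary {\bf regions} are open balls and collars of the boundary components \cite{kss,matveev}. Thus $\Sigma$ looks locally like the dual 2-skeleton of a triangulation, its edges are intervals and its faces are disks. It is dual to a triangulation with a material vertex for each ball and an ideal vertex for each collar. We name faces and edges by the regions around them.

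A {\bf labelled foam} is a foam in which no ball lies on both sides of a face, together with an equivariant labelling of the regions in $\til M$ by a $\pi$-set containing $\Lambda$. The collars must be labelled by $\psi$, and the two sides of each face must have different labels. A labelled foam without balls is dual to an ideal triangulation carrying $\delta$.

\begin{prop}\label{moves}
Let $\Sigma$ be a labelled foam and $\Gamma\subset\Sigma$ a graph. Suppose that $\til\Sigma\setminus\til\Gamma$ is connected, and that every region whose closure meets $\til\Gamma$ has its label in $\Lambda$. Then $\Sigma$ can be converted to a labelled foam without balls by finitely many moves, each supported in a small neighbourhood of an arc or disk of the current foam that is disjoint from $\Gamma$.
\end{prop}

\begin{proof}
Each move takes place in a ball, within which the new foam is connected. So $\til\Sigma\setminus\til\Gamma$ remains connected throughout.\\

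\emph{First we bring all labels into $\Lambda$.} This is a version of a familiar colouring argument (compare \cite{hw}), and we describe it in the dual triangulation. Fix distinct $c_0,c_1,c_2,c_3\in\Lambda$. Let $p$ be a lifted material vertex with label outside $\Lambda$. Relabel it $c_0$, and relabel its translates equivariantly. This may create bad edges $pp'$, with both ends labelled $c_0$. A tetrahedron had four distinct labels and has at most one vertex in the orbit of $p$, so at most one of its edges is bad. The tetrahedra around $pp'$ are therefore distinct in $M$. They form the join of $pp'$ with a polygon $P$ on which $c_0$ does not occur.

Fill $P$ with a triangulated disk $D$ as follows. Cone $P$ to a new vertex $o$ labelled $c_1$. Whenever a vertex $x$ of $P$ has label $c_1$, replace the two triangles containing $ox$ by the join of $\{o,x\}$ with a new path between the neighbours of $x$ in $P$. Give this path one or two interior vertices, labelled from $\{c_2,c_3\}$ so that consecutive labels differ. Now replace the tetrahedra around $pp'$ by the join of $\{p,p'\}$ with $D$.

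The bad edge has gone, and we have created no bad edge and no loop at a material vertex. The foam has changed only near the face dual to $pp'$, which misses $\til\Gamma$. All new labels lie in $\Lambda$, so the process terminates.\\

\emph{Next we remove the balls one at a time,} using snakes as in \cite{kss}. Let $a$ be the label of a ball, and let $M_a$ be the quotient of $\til M$ by the stabiliser of $a$. It makes sense to ask whether a region of $M_a$ has label $a$. Those that do have disjoint closures, and they include both a collar and a ball. So there is an embedded arc $\gamma$ in the foam in $M_a$, missing the preimage of $\Gamma$, which runs from such a collar $U$ to such a ball $B$ and whose interior misses the closures of all regions labelled $a$.

In general position $\gamma$ avoids the vertices and is cut by the edges into segments, and its image in $M$ has finitely many transverse double points, all in faces. Each segment embeds in $M$, since the faces are disks. We induct lexicographically on the number of double points and the number of segments.

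Suppose that there is more than one segment. The first crosses a face $XY$ from an edge $UXY$ to an edge $XYZ$, where $Z$ does not have label $a$. Working in $M$, push a thin finger of $U$ along this segment, between $X$ and $Y$, until it meets $Z$ in a bigon. This is the $0$--$2$ move, and it gives a labelled foam. Delete the first segment from $\gamma$. Wherever the rest of $\gamma$ crossed a lift of that segment, reroute it over the corresponding lift of the finger. Since $\gamma$ was embedded in $M_a$, these lifts have labels other than $a$. The new arc therefore has the same properties as the old one. It has fewer double points, or else the same number of double points and fewer segments.

Suppose that there is just one segment, from an edge $UXY$ to an edge $BXY$. Drill a tunnel along it, merging $B$ into the collar $U$. This cuts the face $XY$ in two, joins $BX$ to $UX$ and $BY$ to $UY$ by bands, and cuts and reconnects the two edges. In $M$ the region $B$ differs from $U$, $X$ and $Y$. Also a lift of $B$ has trivial stabiliser, and the adjacent lifts of $X$ and $Y$ have different labels. So in $M$ the faces $BX$ and $BY$ differ from each other and from $UX$, $UY$ and $XY$, and the two edges are distinct. It follows that all faces are still disks and all edges are still intervals. We have a labelled foam with one ball fewer.
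\end{proof}

\section{Placing a graph in the foam}\label{graph}

Fix a degeneration $\delta$ and an essential surface $F$ dual to $\core$. Choose a simplicial triangulation $\Delta$ of $M$ in which a bicollar of $F$ is a subcomplex, with all of its vertices on its two sides. Then $F$ is normal and meets each edge at most once. Duality sends each vertex $p$ of $\til\Delta$ to a vertex $f(p)$ of $\core$.

Our aim is a twisted squares surface that meets the edges of $\Delta$ just as $F$ does. Shrink $M$ along a collar of its boundary to a smaller copy $M_0$. Let $\Gamma\subset M_0$ be the image of the 1-skeleton of $\Delta$, and let $\Gamma_\bdry=\Gamma\cap\bdry M_0$.

\subsection{Choosing the labels}

Let $w$ be a vertex of $\core$. A {\bf $w$-pair} is a pair of labels whose line contains $w$, that is, a pair lying in different directions at $w$. A {\bf $w$-quadruple} is a set of four labels whose central segment contains $w$, that is, one with at most two labels in each direction.

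\begin{lem}\label{labels}
\begin{enumerate}
\item Each label lies in at least two $w$-pairs, and the $w$-pairs are the edges of a connected graph on $\Lambda$.
\item Two distinct $w$-pairs with a common label lie in a $w$-quadruple. Any three members of a $w$-quadruple include a $w$-pair.
\item If $ww'$ is an edge of $\core$, each label lies in a $w$-pair that is also a $w'$-pair.
\end{enumerate}
\end{lem}

\begin{proof}
No direction at $w$ contains all centres, since $w\in\core$. A direction that misses the centre of a triple contains at most one member of the triple. So at least two labels lie outside any given direction. This proves (1) and (3). For (2), let the pairs be $\{a,b\}$ and $\{a,b'\}$. If $b$ and $b'$ lie in one direction, add a label other than $a$ from outside that direction. Otherwise add any fourth label. The last assertion of (2) is immediate.
\end{proof}

We make the following choices on orbit representatives and extend equivariantly. At each vertex $p$ of $\til\Gamma$ choose an $f(p)$-quadruple $Q_p$, and assign an $f(p)$-pair in $Q_p$ to each edge leaving $p$. If $p$ is interior, use the same pair for all edges. If $p$ lies over a cusp labelled $a$, choose $Q_p$ to contain $a$. In that case use one pair containing $a$ for all the boundary edges, and one pair in $Q_p\setminus\{a\}$ for all the interior edges.

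Along an edge $pp'$, join the pairs at its ends by a chain of pairs in which consecutive terms share exactly one label. By lemma \ref{labels} we can use $f(p)$-pairs up to some term and $f(p')$-pairs from that term on. On a boundary edge we can make every pair contain the label $a$ of the cusp. By inserting detours $\{x,y\},\{x,y'\},\{x,y\}$ we also arrange that
\begin{equation}\label{break}
\text{no label occurs throughout a chain, except for $a$ on a boundary edge.}
\end{equation}

Subdivide the edge into one segment for each pair. Give each new vertex $q$ the appropriate value $f(q)\in\{f(p),f(p')\}$, and an $f(q)$-quadruple $Q_q$ containing the two adjacent pairs. Now at every vertex $q$, old or new, each incident segment has an $f(q)$-pair in $Q_q$. The value of $f$ changes, to an adjacent vertex, along exactly one segment of each edge of $\Delta$ that meets $F$, and along no other segment.

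\subsection{Building the foam}

\begin{prop}\label{place}
There is a labelled foam without balls containing $\Gamma$, in which each vertex $q$ of $\Gamma$ is a vertex with surrounding labels $Q_q$, and each open segment lies in a face whose sides are labelled by its pair. The collars have product structures that include the original collar lines from $\bdry M$ to $\Gamma_\bdry$.
\end{prop}

\begin{proof}
Let $N$ be a regular neighbourhood of $\Gamma$ in $M_0$. It is made of balls and tubes, with half-balls and half-tubes along $\Gamma_\bdry$. We divide it by walls.

On the sphere around an interior vertex $q$, draw the 1-skeleton of a tetrahedron and label the four triangles by $Q_q$. Draw it so that each point of $\Gamma$ lies on the arc between the two triangles named by its pair. Cone this picture to $q$.

At a boundary vertex the collar $M\setminus M_0$ supplies the label $a$. We divide the frontier of the half-ball by a tripod into three triangles, labelled by $Q_q\setminus\{a\}$. A point of $\Gamma_\bdry$ with pair $\{a,b\}$ is to lie on the outer side of the triangle labelled $b$. Any other points of $\Gamma$ are to lie on the leg named by their common pair. Our choices make this possible, and again we cone to $q$.

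Divide each tube by a band containing its segment, with a half twist if this is needed to match the labels at the two ends. Label a half-tube with pair $\{a,b\}$ by $b$.

A lifted piece of $N$ has a single label. By (\ref{break}) it follows a connected subgraph containing no whole edge of $\til\Delta$. Such a subgraph lies in the open star of a vertex, so it is a tree that embeds in $M$. Thus the pieces are balls, none is adjacent to itself, and the faces in the walls and in $N\cap\bdry M_0$ are disks.

Let $X$ be the closure of $M_0\setminus N$, and let $P\subset\bdry X$ be the graph along which the walls and $N\cap\bdry M_0$ meet $X$. Take a simplicial triangulation of $X$ with $P$ as a subcomplex. Let $\Sigma$ be the union of $\bdry M_0$, the walls, $\bdry X$ and the dual 2-skeleton of $X$. The dual graph on $\bdry X$ is transverse to $P$, and together they cut $\bdry X$ into disks. So $\Sigma$ has the local structure of a foam and all of its faces are disks. Since $\Sigma$ is connected, so is its singular set, and hence its edges are intervals.

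Label every lift of every ball in $X$ by a new symbol. This makes $\Sigma$ a labelled foam. The preimage of $X$ in $\til M$ is connected, and therefore so is the preimage of $\Sigma\cap X$. Every other point of $\Sigma\setminus\Gamma$ can be joined to $\bdry X$ by moving away from $\Gamma$. So proposition \ref{moves} applies. Its moves alter a collar only by pushing its frontier in or out along disks, away from the lines over $\Gamma_\bdry$, which gives the last assertion.
\end{proof}

\section{Compressions}

\begin{thm}\label{realise}
If $F$ is an essential surface dual to the core of $\delta$, then some twisted squares surface $T$ of $\delta$ reduces to $F$, and has the same number of boundary curves as $F$.
\end{thm}

\begin{proof}
Take the triangulation dual to the foam of proposition \ref{place}. We obtain its handles by thickening the foam along the collar lines. Pushing $\Gamma_\bdry$ out along those lines returns $\Gamma$ to the 1-skeleton of $\Delta$, up to isotopy. In this position $\Gamma$ misses the 1-handles. It meets the 0-handle at a vertex $q$ in a cone with apex $q$, the apex being on a corner disk if $q\in\Gamma_\bdry$, and it misses the other 0-handles. It meets each 2-handle $D_e\times I$ in arcs that project to disjoint chords of $D_e$.

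We first position the twisted squares so that the cone at $q$ lies in the slab of $f(q)$. This slab exists because $Q_q$ is an $f(q)$-quadruple. It meets every rectangle through which the cone leaves, because these correspond to $f(q)$-pairs. So we can place the sides of the squares in each rectangle with all points of the cone in the part belonging to $f(q)$. Each arc across a corner disk can then be drawn close to the boundary interval that it cuts off from that slab. Likewise each square can be drawn close to the disk that it cuts off on the boundary of the 0-handle. The squares now miss $\Gamma$.

Next we choose the strips. The walk maps $\bdry D_e$ to the line of $e$, and we may take it to send the ends of the chord of a segment $qq'$ to $f(q)$ and $f(q')$. Extend it linearly over the chords, and then to a map from $D_e$ to the line that is transverse to the midpoints of edges. Let $C_e$ be the preimage of the midpoints. Its arcs pair forward with backward steps, so they define a twisted squares surface $T$.

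Let $T'$ be the union of the twisted squares with all of the $C_e\times I$. A circle of $C_e$ contributes an annulus with trivial boundary curves. So capping off the trivial boundary curves of $T'$ gives $T$ together with some spheres. By construction $T'$ crosses a segment of $\Gamma$ once if $f$ changes along it, and otherwise misses it. Thus $T'$ meets each edge of $\Delta$ as often as $F$ does, which is at most once.

We finish by normalising. After an isotopy, $T'$ meets each triangle of $\Delta$ in the arc of $F$, if there is one, and some circles. As $F$ has no trivial boundary curves, the circles in boundary triangles are precisely the curves to be capped off. This gives the statement about boundary curves. Cap them off, and compress along the circles in the interior triangles, innermost first. The boundary of each tetrahedron of $\Delta$ now meets the surface in at most one curve. One more compression, next to that curve, leaves the normal disk of $F$ and a closed surface inside the tetrahedron. Closed surfaces in a ball compress to spheres. So $T$ together with some spheres reduces to $F$, and hence so does $T$.
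\end{proof}

Note that $T$ is non-empty, so $\delta$ does give an ideal point of the deformation variety of this triangulation.

\section{Actions on trees}

\begin{thm}\label{main}
Let $\delta$ be any degeneration of $M$, with core $\core$, and let $F$ be an essential surface.
\begin{enumerate}
\item Some twisted squares surface of $\delta$ reduces to $F$ if and only if $F$ is dual to $\core$.
\item Some spun-normal surface of $\delta$ reduces to $F$ if and only if $F$ is dual to $\core$ and has exactly $m_i$ boundary curves on each torus $\bdry_iM$.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that an essential reduction $F$ of a dual surface is dual \cite[section 2.4]{shalen}. Indeed, we may postpone all discarding to the end, clearing each compressing disk of unwanted components by compressing those first. A compression transfers a neighbourhood of the disk to the vertex on the other side of the surface. At the end each unwanted component cuts off a ball or a product containing no component of $F$, and these regions can be transferred in the same way, innermost first.

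In Yoshida's construction an arc $\alpha\subset D_e$ cuts off a part of the walk with equally many steps each way. Its two ends therefore correspond to the same edge of $\core$. So the vertices matched with the slabs extend consistently across the 1-handles and 2-handles, and the surface is dual to $\core$. Capping off trivial curves preserves this. Together with theorem \ref{realise}, this proves (1).

Now let $S$ be a spun-normal surface of $\delta$. As in \cite{tillmann}, collapse each lifted ideal tetrahedron onto the union of the lines between its labels. The midpoint of an edge of $\tree$ pulls back to a quadrilateral if the edge splits the labels as $2+2$, and to a triangle if it splits them as $1+3$. Edges outside $\core$ give only triangles, and so only vertex linking tori. Hence $S$, perhaps with some boundary parallel tori, is dual to $\core$. So is any essential reduction $F$ of $S$.

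Suppose that this $F$ has $n$ boundary curves on $\bdry_iM$. Reduction creates no boundary curves, so $n\le m_i$. On the other hand $\pi_1\bdry_iM$ is generated by a loop missing $F$ and a loop crossing it $n$ times. Their translation lengths are $0$ and at most $n$, so $m_i\le n$.

Conversely, let $F$ be as in (2), and take $T$ from theorem \ref{realise}. It has as many boundary curves as the spun-normal surface $S$ in the same triangulation. By theorem \ref{compare}, $S$ reduces to $T$ and hence to $F$.
\end{proof}

A connected essential surface $F$ is {\bf detected} by a triple $(K,v,\rho)$ if $\pi$ fixes no vertex of $\tree$ and some positive number of parallel copies of $F$ is dual to $\tree$. Such triples are the tautological representations at ideal points of curves of characters. We say that $F$ is {\bf detected by the character variety} if some triple detects it.

\begin{thm}\label{converse}
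For a connected essential surface $F$ the following are equivalent.
\begin{enumerate}
\item[(a)] For some ideal triangulation, and some ideal point of its deformation variety that corresponds to an ideal point of the character variety, a two-sided twisted squares surface reduces to parallel copies of $F$.
\item[(b)] $F$ is detected by a triple $(K,v,\rho)$ admitting an equivariant map from the cusps to $\PP(K)$ with at least three values.
\end{enumerate}
These hold whenever $F$ is detected by a triple for which $\rho$ lifts to $\SL(K)$ and preserves no set of one or two points of $\PP(\overline K)$. In particular they hold if $M$ is hyperbolic with one cusp and $F$ is detected by a curve containing a discrete faithful character. If $M$ is the exterior of a knot in $S^3$, they hold if and only if $F$ is detected by a curve containing an irreducible character.
\end{thm}

\begin{proof}
Given $T$ as in (a), extend $K$ until the coordinates of $\delta$ are an integer multiple $n$ of those of $T$. Then $n$ parallel copies of $T$ form a twisted squares surface of $\delta$, and theorem \ref{main} gives (b).

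Given (b), the image of the map is invariant under a hyperbolic element. Having at least three points, it is infinite, so we have a non-trivial degeneration. Take parallel copies of $F$ dual to $\tree$. Compose with the nearest point projection to $\core$, and delete the copies whose edges collapse. What remains is dual to $\core$, and it is non-empty because no vertex is fixed. Theorem \ref{main} gives (a).

An abelian subgroup of $\SL(K)$ has a fixed point in $\PP$ over a finite extension of $K$. Such an extension subdivides and enlarges the tree, so it preserves detection. Thus if $\rho$ lifts we can choose an equivariant map on the cusps. Its image is invariant, so under the stated hypothesis it has at least three points.

For a knot exterior $\rho$ always lifts, since $H^2(M;\ZZ/2)=0$. Suppose that it is irreducible and preserves a pair of points. Then the meridian exchanges them and has order two. The subgroup fixing both acts through the first homology of the double branched cover, which is finite, so $\pi$ fixes a vertex. Hence every irreducible detecting triple gives (b).

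Finally suppose that a detecting triple is reducible. The eigenvalue of the meridian is non-constant, so its square is not a root of the Alexander polynomial. By the theorem of Burde and de Rham \cite{burde,derham}, $\rho$ is then diagonalisable. An equivariant map on the cusps takes only one value, so this triple does not satisfy (b).
\end{proof}

The condition on cusps in (b) cannot be omitted. A fiber of a fibration over the circle is always detected, by diagonal representations, but we have the following.

\begin{prop}\label{fibers}
Suppose that $\delta$ is non-trivial, or that $M$ is the exterior of a knot in $S^3$. Then no surface dual to $\core$ has a fiber as a component.
\end{prop}

\begin{proof}
Otherwise the fiber group $G$ fixes an edge of $\core$. Since $G$ is normal, its fixed subtree is $\pi$-invariant. If $\delta$ is non-trivial, an element generating $\pi/G$ must be hyperbolic, with its axis in that subtree. Every element outside $G$ then translates along this axis. Each peripheral subgroup contains such an element, so there are at most two labels, which is impossible.

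For a knot, $\pi$ is the product of $G$ with a peripheral subgroup, so $G$ is transitive on $\Lambda$. But there are labels on both sides of each edge of $\core$.
\end{proof}

So the fiber of a fibered knot is produced by the Culler--Shalen construction and by neither of the other two. This answers the first part of question 2 of \cite[section 7]{segerman}. Question 1 there asks whether the twisted squares and spun-normal constructions can produce different essential surfaces. They can.

\begin{ex}\label{borromean}
Let $M$ be the exterior of the Borromean rings, and let $\ell:\pi\to\ZZ$ be linking number with the third component. It vanishes on the first two boundary tori. Take $K=\CC(t)$ with the valuation at $t=0$, and let $\rho(\gamma)$ be $z\mapsto4^{\ell(\gamma)}z$. Label the cusps over the three components by the orbits of $1$, $t$ and $0$. The core is a single edge, fixed by $\pi$.

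Two parallel copies of \emph{any} essential surface are dual to this edge: send the product between them to one end, and everything else to the other. So twisted squares produce all essential surfaces in $M$, up to parallel copies. These include fibers, as the Borromean rings are a fibered link. However, a spun-normal surface with boundary can only come from a non-trivial degeneration. By proposition \ref{fibers}, the spun-normal construction never produces a fiber, at any ideal point for any triangulation.
\end{ex}

\section{Closed surfaces that are not detected}

\begin{thm}\label{knots}
For odd $n\ge3$, let $M$ be the exterior of the closure of the 3-braid $\sigma_1^3\sigma_2^2\sigma_1^2\sigma_2^n$. These closures are distinct hyperbolic knots. There are a closed essential surface $F\subset M$ of genus two, an ideal triangulation $\mathcal T$, and an ideal point $\xi$ of a curve in $\mathfrak D(M,\mathcal T)$ with the following properties.
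\begin{enumerate}
\item The spun-normal surface with the primitive coordinates of $\xi$ is $F$. Every twisted squares surface with these coordinates is $F$, perhaps together with spheres.
\item At $\xi$ the characters converge to an irreducible character.
\item $F$ is not detected by the character variety.
\end{enumerate}
\end{thm}

For $n=3$ the knot is $10_{152}$, up to reflection. To prove (1) we need a way of realising a surface with no compressions at all.

\subsection{Gluing two foams}

\begin{prop}\label{glue}
Let $F$ be a closed connected essential surface cutting $M$ into $V$ and $W$, with $\bdry M\subset W$. Fix adjacent lifts $\til V$ and $\til W$, with stabilisers $\pi_1V$ and $\pi_1W$. Let $\delta$ be a degeneration, and let $w_0,w_1$ be vertices of $\tree$ at distance $k>0$. Suppose that
\begin{enumerate}
\item $\pi$ fixes $w_0$ and $\pi_1W$ fixes $w_1$;
\item the direction at $w_0$ containing $w_1$ has an infinite orbit under $\pi_1V$;
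\item the labels of the cusps of $\til W$ lie in infinitely many directions at $w_1$, none of which contains $w_0$.
\end{enumerate}
Then $F$ is normal in some triangulation carrying $\delta$, and the coordinates of $\delta$ there are $k$ times those of $F$. Every twisted squares surface with the coordinates of $F$ is $F$, perhaps together with spheres.
\end{prop}

\begin{proof}
We use the existence theorem of \cite{kss}. It states that if the boundary components of the universal cover of a compact connected 3-manifold are labelled equivariantly, with infinitely many labels, then there is an ideal triangulation in which the ends of each edge have different labels.

Label each boundary component of $\til V$ by the corresponding translate of the direction in (2). Label each cusp of $\til W$ by its direction at $w_1$, and all lifts of $F$ in $\bdry\til W$ by the direction containing $w_0$. We obtain foams $\Sigma_V$ and $\Sigma_W$ without balls.

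No face of $\Sigma_W$ has the collar of $F$ on both sides. So the frontier of that collar is an embedded copy of $F$, cut into disks by a trivalent graph $G$ of singular edges. Delete these disks. Add walls $G\times I$, running through the collars on both sides of $F$ until they meet $\Sigma_V$ in general position. Call the resulting polyhedron $\Sigma$.

The faces of $\Sigma_W$ that ended on $G$ have been extended by strips, and are still disks. The faces of $\Sigma_V$ have been cut into disks, because $G$ is connected and does not lie in a disk in $F$. The collar of $\bdry M$ has been enlarged by one column over each deleted disk, and is still a collar. So $\Sigma$ is a foam without balls.

Call a face of $\Sigma$, and its dual edge, {\bf long} if the face lies in $\Sigma_V$. The labels at the ends of a long edge lie in different directions at $w_0$. The ends of any other edge are cusps of a single translate $g\til W$. Their labels lie in the same direction at $w_0$, and in different directions at $gw_1$. So the dual triangulation carries $\delta$.

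Group the vertices of a tetrahedron into classes by their directions at $w_0$. The rays from $w_0$ to the labels in a class run together for exactly $k$ edges and then all separate. So the length of the central segment is $k$ times the number of classes of size two. The boundary of a regular neighbourhood of $\Sigma_V$ is a normal surface isotopic to $F$. In a tetrahedron with more than one class it has one disk cutting off each class, and in the others it has none. So it has one quadrilateral for each class of size two, as required.

A twisted square runs only along long edges. Hence the boundary curves of the squares and strips lie in a regular neighbourhood of the part of $\bdry M$ that projects to long faces. That part consists of the tops of the columns, which are disjoint closed disks. All of the curves are therefore capped off. By theorem \ref{compare} the resulting surface is a reduction of $F$. Since $F$ is incompressible, compressions only split off spheres.
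\end{proof}

\subsection{The surface}

Draw the closed braid around its axis with the first position innermost. Between the four twist boxes there are four arcs $x_0,\dots,x_3$ in the middle position, two inner arcs $l_0,l_1$ and two outer arcs $r_0,r_1$. We use the same names for their Wirtinger generators. Writing $\sigma(g,h)=(ghg^{-1},g)$, the relations of $\pi$ are
\begin{align}
(l_1,x_1)&=\sigma^3(l_0,x_0), & (l_0,x_3)&=\sigma^2(l_1,x_2),\label{inner}\\
(x_2,r_1)&=\sigma^2(x_1,r_0), & (x_0,r_0)&=\sigma^n(x_3,r_1).\label{outer}
\end{align}
The map $\sigma$ preserves the product of a pair, and $\sigma^2$ is conjugation by that product. Each relation is equivalent to the equality of the products together with the equality of the second entries. The relations imply
\begin{equation}\label{sphere}
x_0x_1^{-1}=x_3x_2^{-1}.
\end{equation}
Given (\ref{sphere}), the two product equations in (\ref{inner}) are equivalent to each other, as are the two in (\ref{outer}).

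A Conway sphere through the base point crosses the four arcs $x_i$ and separates the $\sigma_1$ boxes from the $\sigma_2$ boxes. The two tangle exteriors $E_{\rm in}$ and $E_{\rm out}$ have groups presented by (\ref{inner}) and (\ref{outer}) respectively. Each tangle has a {\bf short} strand, running from $x_2$ to $x_3$ inside and from $x_1$ to $x_2$ outside. Deleting the short strand leaves an arc knotted as a $(2,3)$ or $(2,n)$ torus knot.

Shrink $E_{\rm out}$ by removing a thick tube around its other strand, which runs from $x_3$ to $x_0$. Let $W$ be the union of the result with a thin collar of $\bdry M$. Thus $W$ is $E_{\rm out}$ glued to $\bdry M\times I$ along the annulus around the short strand. The complement $V$ is $E_{\rm in}$ with a product $\text{annulus}\times I$ attached, joining the meridians $x_3$ and $x_0$ of its two strands. Let $F=V\cap W$. This is a tubed Conway sphere of genus two, a familiar kind of surface (see \cite{lp} for closed 3-braids).

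The group $\pi_1F$ contains all the $x_i$, and $x_0$ is conjugate to $x_3$ within it. The group $\pi_1V$ is generated by $\pi_1E_{\rm in}$ and $\pi_1F$, and all the $x_i$ and $l_j$ are conjugate within it. The group $\pi_1W$ is generated by $\pi_1E_{\rm out}$ and $\pi_1F$. It is also generated by $\pi_1E_{\rm out}$ and the peripheral subgroup containing $x_1$.

\begin{lem}\label{essential}
$F$ is essential.
\end{lem}

\begin{proof}
The first relation in (\ref{inner}) expresses $l_1$ and $x_1$ in terms of $l_0$ and $x_0$, with $l_1$ of the form $ux_0u^{-1}$. The second eliminates $x_3$ and leaves $l_0=gx_0g^{-1}$, where $g=l_1x_2u$ may replace $x_2$ as a generator. So $\pi_1E_{\rm in}$ is free on $x_0$ and $g$. In the same way $\pi_1E_{\rm out}$ is free of rank two. Both exteriors are therefore handlebodies.

Let $E$ be either exterior, and let $\mu\subset\bdry E$ be the meridian of its short strand. We claim that every essential disk in $E$ meets $\mu$ at least twice. If one met $\mu$ once, banding two copies along $\mu$ would give one missing $\mu$. If one missed $\mu$, then $\mu$ would lie in a cyclic free factor, and killing it would give a free product of cyclic groups. But killing $\mu$ gives the group of a non-trivial torus knot.

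Suppose that $F$ has a compressing disk, in $V$ or in $W$. Let $A$ be the incompressible annulus that cuts $V$ back to $E_{\rm in}$, or $W$ into $E_{\rm out}$ and $\bdry M\times I$. Choose the disk to meet $A$ minimally. By the usual innermost circle and outermost arc surgeries, it meets $A$ only in spanning arcs. The disk itself, or an outermost subdisk, is then an essential disk in one of the pieces, and it crosses the copies of $A$ at most once in total. This is impossible in $\bdry M\times I$, and by the claim it is impossible in $E$. So $F$ is incompressible. Having genus two, it is not boundary parallel.
\end{proof}

\begin{lem}\label{undetected}
$F$ is not detected by the character variety.
\end{lem}

\begin{proof}
We use the following fact about $\SL(\CC)$. If $g\ne\pm I$ and $hgh^{-1}$ are upper triangular with the same diagonal, then $h$ is upper triangular. This holds because $g$ has only one eigenline for each eigenvalue.

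Suppose that $(K,v,\rho)$ detects $F$, and lift $\rho$ to $\SL(K)$. The groups $\pi_1V$ and $\pi_1W$ have non-empty fixed subtrees. These are disjoint, since the two groups generate $\pi$. The group $\pi_1F$ fixes the shortest segment between them. Reducing modulo the maximal ideal at the two ends of this segment gives representations $\rho_V$ of $\pi_1V$ and $\rho_W$ of $\pi_1W$ in $\SL(\CC)$. In suitable bases, each is upper triangular on $\pi_1F$ but not on the whole group. Their traces agree on $\pi_1F$.

Under $\rho_W$ the elements $x_0$ and $x_3$ have the same diagonal, being conjugate in $\pi_1F$. By (\ref{sphere}), so do $x_1$ and $x_2=(x_1r_0)x_1(x_1r_0)^{-1}$. If $\rho_W(x_1)\ne\pm I$, then $r_0$ and $r_1=x_1r_0x_1^{-1}$ are upper triangular, and hence so is all of $\rho_W$. We conclude that $\rho_W(x_1)=\pm I$.

The $x_i$ therefore have a common trace $\pm2$, so under $\rho_V$ they have the same diagonal. If $\rho_V(x_2)=\pm I$, then its conjugates $l_0$ and $l_1$ are also $\pm I$. Otherwise $x_3=l_1x_2l_1^{-1}$ shows that $l_1$ is upper triangular, and then so is $l_0=l_1x_2x_3^{-1}$. In both cases all of $\rho_V$ is upper triangular, a contradiction.
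\end{proof}

\subsection{The ideal point}

\begin{lem}\label{rep}
There is an irreducible representation $\rho_0:\pi\to\PSL(\CC)$ under which $x_1$ is loxodromic, $\pi_1W$ fixes $\infty$, and $\infty$ has an infinite orbit under $\pi_1V$. Any representation near $\rho_0$ under which $\pi_1W$ fixes a point near $\infty$ is conjugate to $\rho_0$.
\end{lem}

\begin{proof}
We look for representations in which the $x_i$ and $r_j$ are affine maps, with multiplier $s^{-1}$ for $x_1,x_2$ and multiplier $s$ for $x_0,x_3,r_0,r_1$, where $s\ne0,\pm1$. Let $p_i$ and $q_j$ be their finite fixed points. Normalise so that both sides of (\ref{sphere}) are $z\mapsto s^2z$, which says that $p_0=-sp_1$ and $p_3=-sp_2$. Assume that $p_2\ne0$, rescale so that $p_2=1$, and write $p=p_1$.

The equation $x_3=l_1x_2l_1^{-1}$ says that $l_1(1)=\infty$ and $l_1(\infty)=-s$. Since $l_1$ is a meridian, its squared trace is $s+2+s^{-1}$. This determines $l_1$, and then the product equation determines $l_0$:
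\[
l_1(z)=\frac{sz}{1-z},\qquad l_0(z)=l_1(s^{-2}z)=\frac{sz}{s^2-z}.
\]
What remains of (\ref{inner}) is that $l_0x_0$ conjugates $l_0$ to $x_1$. The fixed points of $l_0$ are $0$ and $s^2-s$, with multipliers $s^{-1}$ and $s$, so we need $l_0x_0$ to send them to $p$ and $\infty$. Here $x_0(z)=sz-s(1-s)p$. The second condition gives
\[
p=\frac{s(s-2)}{1-s}.
\]
The first then holds as well, since $x_0(0)=s^2(2-s)$.

The map $x_1r_0$ is translation by $(s^{-1}-1)(q_0-p)$. The first relation in (\ref{outer}) says that this number equals both $1-p$ and $q_1-q_0$. This determines $q_0$ and $q_1=(1-sp)/(1-s)$, and gives
\[
q_1-q_0=\frac{1+s-s^2}{1-s},\qquad q_1-p_3=\frac1{(1-s)^2}.
\]
On the fixed points of two affine maps with multiplier $s$, the map $\sigma$ acts by $(y,y')\mapsto(y+s(y'-y),y)$. It adds $y-y'$ to the second entry and multiplies $y-y'$ by $-s$. So the last relation says that
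\[
q_1-q_0=(1-s+\dots+s^{n-1})(q_1-p_3).
\]
This is $1+s^n=(1-s^2)(1+s-s^2)$, or
\begin{equation}\label{root}
s^{n-1}=1-2s-s^2+s^3.
\end{equation}

Comparing the two sides at $s=0$ and $s=1$ shows that (\ref{root}) has a root $s_0\in(0,1)$. Let $\rho_0$ be the resulting representation. Then $p<0$, so $\infty$ is the only common fixed point of $x_1$ and $x_2$. As $l_1$ moves it, $\rho_0$ is irreducible. The peripheral subgroup containing the loxodromic element $x_1$ commutes with it, and so fixes $\infty$. Hence $\pi_1W$ fixes $\infty$. The points $x_2^jl_1(\infty)=x_2^j(-s_0)$ are distinct, which gives the infinite orbit.

A nearby representation as in the statement can be conjugated into the form above, since all meridians are conjugate and the multipliers are close to those of $\rho_0$. Its parameter $s$ is a root of (\ref{root}) near $s_0$, so $s=s_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{knots}]
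The knots are arborescent, and by lemma \ref{essential} they are not torus knots. Every such knot is hyperbolic, by the theorem of Bonahon and Siebenmann (see \cite{fg}). As closures of positive braids they have genus $(n+5)/2$, so they are distinct. Part (3) is lemma \ref{undetected}.

Lift $\rho_0$ to $\SL(\CC)$. It is irreducible and its peripheral image is not central. By Thurston's dimension bound \cite[Proposition 3.2.1]{cs}, a component of the representation variety through $\rho_0$ has positive-dimensional image in the character variety. So $\rho_0$ lies on an irreducible curve of representations with non-constant character. Let $\rho$ be the tautological representation, over a finite extension $K$ of the function field in which the fixed points of $\rho(x_1)$ are defined. Let $v$ be the valuation at a point over $\rho_0$.

The entries of $\rho$ lie in the valuation ring. So $\pi$ fixes the standard vertex $w_0$, and acts on the set $\PP(\CC)$ of directions there by $\rho_0$. Let $a$ be the fixed point of $\rho(x_1)$ that specialises to $\infty$. The peripheral subgroup containing $x_1$ fixes $a$. We give the corresponding cusp the label $a$, and extend equivariantly to define $\psi$.

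The labels of the cusps of $\til W$ form the orbit $A=\rho(\pi_1W)a$. They all lie in the direction $\infty$ at $w_0$. If $A$ were a single point, then by lemma \ref{rep} the character would be constant along the curve. So the rays from $w_0$ to the points of $A$ have a last common vertex $w_1\ne w_0$. It is fixed by $\pi_1W$, and $A$ occupies at least two directions at $w_1$, none containing $w_0$.

Both $w_0$ and $w_1$ lie on the line between the fixed points of $\rho(x_1)$. So in a suitable coordinate $x_1$ acts on the directions at $w_1$ as multiplication by $s_0$, fixing those that contain $a$ and $w_0$. Every other direction has an infinite orbit. Hence $A$ occupies infinitely many directions.

All hypotheses of proposition \ref{glue} now hold, and it provides $\mathcal T$ and $\xi$. The coordinates of $F$ are primitive, because $F$ is connected and $S^3$ contains no closed one-sided surface. This proves (1). The characters converge to that of $\rho_0$, which proves (2).
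\end{proof}

\section{Further questions}
\begin{enumerate}
\item Our triangulations depend on the surface. In theorem \ref{main} this is unavoidable, since the surfaces of example \ref{borromean} have unbounded complexity. Does each hyperbolic $M$ have a single triangulation that produces all the surfaces of theorem \ref{converse}?
\item We have not shown that any of the ideal points of theorem \ref{knots} lies on the component containing the complete hyperbolic structure. Can an undetected closed surface appear on that component for a knot, or even as a limit of positively oriented tetrahedra?
\item Which surfaces dual to the core are themselves spun-normal surfaces of the degeneration, with no compressions needed? Proposition \ref{glue} treats only one configuration.
\end{enumerate}

\end{document}
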